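\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newcommand{\sr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp bilinear Klein--Gordon estimate]{The sharp bilinear estimate for the Klein--Gordon equation from the volume of an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jeavons's sharp bilinear estimate for the Klein--Gordon equation on $\sr^{d+1}$. Polar coordinates show that the weight in the estimate is the volume of an ellipsoid divided by a radial derivative. No Lorentz transformations or convolutions of singular measures are needed, and the same computation gives the identity for $d=1$. For the wave equation in two spatial dimensions, where the proposed maximisers make both sides infinite, we show that the constant can be halved.
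\end{abstract}

\maketitle

\section{Introduction}

On $\sr^{1+1}$, Ozawa--Rogers \cite{OR} obtained a sharp bilinear estimate for the Klein--Gordon equation from an exact formula for the $L^2$ norm of a product of two waves. Jeavons \cite{J} found the corresponding inequality in higher dimensions, which contains an estimate of Bez--Rogers \cite{BR} for the wave equation. Our aim is to prove the formula and the inequality by one elementary computation.

We write $\widehat f(y)=\int_{\sr^d}f(x)e^{-ix\cdot y}\dd x$. For $s\geq0$, put $\phi_s(r)=\sqrt{s^2+r^2}$ and
\[
u_j(x,t)=e^{it\phi_s(\sqrt{-\Delta})}f_j(x)
=\frac{1}{(2\pi)^d}\int_{\sr^d}e^{ix\cdot y+it\phi_s(|y|)}\widehat{f_j}(y)\dd y,
\qquad j=1,2.
\]
The functions $\widehat{f_1},\widehat{f_2}$ are taken both in $L^1$ or, with the usual interpretation, both in $L^2$. The kernel and the constant of \cite{J} are
\[
K_s(y_1,y_2)=\frac{\big(\phi_s(|y_1|)\phi_s(|y_2|)-y_1\cdot y_2-s^2\big)^{\frac{d-2}{2}}}
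{\big(\phi_s(|y_1|)\phi_s(|y_2|)-y_1\cdot y_2+s^2\big)^{\frac12}},
\qquad
\mathbf{KG}(d)=\frac{2^{-\frac{d-1}{2}}|\sph|}{(2\pi)^{3d-1}},
\]
where $|\mathbb{S}^0|=2$. We abbreviate
\[
Q_s(f_1,f_2)=\int_{\sr^{2d}}|\widehat{f_1}(y_1)|^2|\widehat{f_2}(y_2)|^2
\phi_s(|y_1|)\phi_s(|y_2|)K_s(y_1,y_2)\dd y_1\dd y_2,
\]
the integrand being zero wherever $\widehat{f_1}(y_1)\widehat{f_2}(y_2)=0$. Integrals of nonnegative functions are allowed to be infinite.

\begin{theorem}[Jeavons \cite{J}]\label{main}
For $d\geq2$ and $s\geq0$,
\begin{equation}\label{ineq}
\|u_1u_2\|_{L^2(\sr^{d+1})}^2\leq\mathbf{KG}(d)\,Q_s(f_1,f_2).
\end{equation}
Equality holds when
\begin{equation}\label{max}
\widehat{f_1}(y)=\widehat{f_2}(y)=\frac{e^{-a\phi_s(|y|)}}{\phi_s(|y|)},\qquad a>0.
\end{equation}
If $(d,s)\neq(2,0)$, both sides are then finite and positive, so the constant is optimal.

For $d=1$, suppose either that $s>0$ and $\widehat{f_1},\widehat{f_2}$ have disjoint supports, or that $s=0$ and they are supported in opposite half-lines from the origin. Then
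\begin{equation}\label{ident}
\|u_1u_2\|_{L^2(\sr^{1+1})}^2=\frac{\mathbf{KG}(1)}{2}\,Q_s(f_1,f_2).
\end{equation}
\end{theorem}

The statement in the arXiv version of \cite{J} does not exclude $(d,s)=(2,0)$ from the claim of optimality. Bez--Rogers \cite{BR} do exclude it, and note that the right-hand side diverges there for proportional data. In fact the claim is false in this one case.

\begin{prop}\label{exception}
Let $d=2$ and $s=0$. Then $Q_0(f_1,f_2)=\infty$ unless $\widehat{f_1}\widehat{f_2}=0$ almost everywhere, and \eqref{ineq} holds with $\frac12\mathbf{KG}(2)$ in place of $\mathbf{KG}(2)$.
\end{prop}

We do not determine the optimal constant in this case.

The proof of \eqref{ineq} in \cite{J}, like the arguments of Bez--Rogers \cite{BR} and Quilodr\'an \cite{Q}, follows Foschi \cite{F}. Plancherel's theorem and the Cauchy--Schwarz inequality reduce the problem to computing the convolution of a singular measure on the hyperboloid with itself. One locates the support of this convolution, invokes the Lorentz invariance of the measure, boosts to the time axis, and evaluates a delta integral there. The identity \eqref{ident} is proved separately, by a planar change of variables going back to Fefferman \cite{Fe}. The later null-form generalisations of Bez--Jeavons--Ozawa \cite{BJO} and Cunanan--Shiraki \cite{CS} also rest on Lorentz transformations.

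We keep Foschi's use of Plancherel's theorem and Cauchy--Schwarz, and dispense with the other steps. The observation is that, in polar coordinates about the midpoint of the two frequencies, Cauchy--Schwarz can be applied on each surface of constant energy with respect to the classical cone measure $r^d\dd\omega$. Its total mass is $d$ times the enclosed volume. The surface is an ellipsoid, so there is no integral left to evaluate. The kernel $K_s$ comes out of the computation and need not be known in advance, and \eqref{ident} is the case in which the sphere has two points.

Some of the geometry has been used before. The ellipsoids are familiar from relativistic two-body kinematics, and for $s=0$ integration over them is central to the work of Foschi--Klainerman \cite{FK}. The closest antecedent of our change of variables is due to Oliveira e Silva--Quilodr\'an \cite[Section 2.2]{OQ}, who use a radial substitution about the midpoint to write convolutions on perturbed paraboloids as integrals over the circle. For a different family of bilinear identities on the hyperboloid, based on the Radon transform, see Beltran--Vega \cite{BV}. No result from these papers is used below.

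\section{Proof of Theorem \ref{main}}

\subsection{The case $d\geq2$}

Everything up to and including \eqref{weight} is valid for $d=1$ as well. We use Plancherel's theorem in the following standard form: if $g\in L^1(\sr^n)$, then $\|\widehat g\|_2^2=(2\pi)^n\|g\|_2^2$, whether or not the two sides are finite.

Write $y_1=\frac\xi2+\eta$ and $y_2=\frac\xi2-\eta$, so that $\mathrm{d}y_1\dd y_2=\mathrm{d}\xi\dd\eta$, and set
\[
E_j=\phi_s(|y_j|),\qquad \psi=E_1+E_2,\qquad F=\widehat{f_1}(y_1)\widehat{f_2}(y_2).
\]
For almost every $\xi$, the function $F$ is integrable in $\eta$. The spatial Fourier transform of $u_1u_2$ is $(2\pi)^{-d}\int e^{it\psi}F\dd\eta$, so Plancherel's theorem in $x$ gives
\begin{equation}\label{planch}
\|u_1u_2\|_{L^2(\sr^{d+1})}^2
=\frac{1}{(2\pi)^{3d}}\int_{\sr^d}\int_\sr\Big|\int_{\sr^d}e^{it\psi}F\dd\eta\Big|^2\dd t\dd\xi.
\end{equation}
For fixed $\xi$, the phase $\psi$ is an even convex function of $\eta$, and we estimate the integral in $t$ by a lemma about such functions.

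\begin{lemma}\label{polar}
Let $\psi:\sr^d\to\sr$ be even and convex, tend to infinity at infinity, and be $C^1$ on $\Omega=\{\psi>\psi(0)\}$. Let $D=\eta\cdot\nabla\psi$, and let $V(\tau)$ be the volume of $\{\psi\leq\tau\}$ divided by that of the unit ball. Then, for $F\in L^1(\Omega)$,
\begin{equation}\label{general}
\frac{1}{2\pi}\int_\sr\Big|\int_\Omega e^{it\psi}F\dd\eta\Big|^2\dd t
\leq|\sph|\int_\Omega|F|^2\,\frac{V(\psi)}{D}\dd\eta,
\end{equation}
with equality if $F/D$ is a function of $\psi$.
\end{lemma}

\begin{proof}
The function $\psi$ is nondecreasing along each ray $\{r\omega:r>0\}$, and convexity gives $D\geq\psi-\psi(0)>0$ on $\Omega$. On the part of the ray in $\Omega$ we may therefore use $\tau=\psi(r\omega)\in(\psi(0),\infty)$ as the variable, with $\mathrm{d}\tau=D\dd r/r$. Writing $r=r(\tau,\omega)$, polar coordinates give
\[
\mathrm{d}\eta=\frac{r^d}{D}\dd\omega\dd\tau
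\qquad\text{and}\qquad
\int_{\sph}r^d\dd\omega=|\sph|\,V(\tau).
\]
By Cauchy--Schwarz for the measure $r^d\dd\omega$,
\begin{equation}\label{CS}
\Big|\int_{\sph}\frac FD\,r^d\dd\omega\Big|^2
\leq|\sph|\,V(\tau)\int_{\sph}\frac{|F|^2}{D^2}\,r^d\dd\omega,
\end{equation}
with equality if $F/D$ depends only on $\tau$. Integrate over $\tau>\psi(0)$. The right-hand side becomes that of \eqref{general}. So does the left-hand side, by Plancherel's theorem in $t$, because
\[
\int_\Omega e^{it\psi}F\dd\eta
=\int_{\psi(0)}^\infty e^{it\tau}\Big(\int_{\sph}\frac FD\,r^d\dd\omega\Big)\dd\tau.\qedhere
\]
\end{proof}

We now fix $\xi$ and find $V$ and $D$ for $\psi=E_1+E_2$. Put $A=E_1E_2-y_1\cdot y_2-s^2$, so that $K_s=A^{\frac{d-2}{2}}(A+2s^2)^{-\frac12}$. Expanding the squares,
\begin{equation}\label{squares}
\psi^2=|\xi|^2+4s^2+2A,\qquad (E_1-E_2)^2=4|\eta|^2-2A.
\end{equation}
The first identity says that $2A=\psi^2-\psi(0)^2$. Thus $A$ is a function of $\psi$, and $\Omega=\{A>0\}$. On this set $E_1E_2>0$, so $\psi$ is smooth there.

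Since $(E_1-E_2)\psi=|y_1|^2-|y_2|^2=2\xi\cdot\eta$, the second identity shows that on the level set $\psi=\tau>\psi(0)$,
\[
|\eta|^2-\frac{(\xi\cdot\eta)^2}{\tau^2}=\frac A2.
\]
This is the equation of an ellipsoid, whose quadratic form has determinant $1-|\xi|^2/\tau^2=2(A+2s^2)/\tau^2$. Every ray from the origin meets the level set, so the level set is the whole ellipsoid. Hence
\[
V(\psi)=\Big(\frac A2\Big)^{\frac d2}\frac{\psi}{\sqrt{2(A+2s^2)}}.
\]
Also, using $|y_j|^2=E_j^2-s^2$,
\[
D=\frac{y_1-y_2}{2}\cdot\Big(\frac{y_1}{E_1}-\frac{y_2}{E_2}\Big)
=\frac12\sum_{j=1}^2\Big(E_j-\frac{s^2+y_1\cdot y_2}{E_j}\Big)
=\frac{\psi A}{2E_1E_2}.
\]
Dividing, we obtain
\begin{equation}\label{weight}
\frac{V(\psi)}{D}=2^{-\frac{d-1}{2}}E_1E_2\,K_s(y_1,y_2)\qquad\text{on }\Omega.
\end{equation}

If $s>0$, then $\psi$ is strictly convex and the complement of $\Omega$ is $\{0\}$. If $s=0$, the complement is the set where $|y_1|+|y_2|=|y_1+y_2|$, which is the segment joining $\pm\xi/2$. For $d\geq2$ both sets are null, so \eqref{planch}, \eqref{general} and \eqref{weight} give \eqref{ineq}.

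For the data \eqref{max} we have $F=e^{-a\psi}/(E_1E_2)$. Then $F/D=2e^{-a\psi}/(\psi A)$ is a function of $\psi$, and equality holds. Moreover
\[
Q_s(f_1,f_2)=\int_{\sr^{2d}}\frac{e^{-2a(E_1+E_2)}}{E_1E_2}\,K_s\dd y_1\dd y_2
\]
is positive, and it is finite if $(d,s)\neq(2,0)$. Indeed, $K_s\leq(2E_1E_2)^{\frac{d-3}{2}}$ for $d\geq3$, while $K_s\leq1/s$ for $d=2$ and $s>0$, and $1/E_j\leq1/|y_j|$ is locally integrable.

\subsection{The case $d=1$}

If $s>0$, the complement of $\Omega$ is still null. If $s=0$, then $\Omega=\{y_1y_2<0\}$, and $F$ vanishes almost everywhere off this set by hypothesis. The argument above therefore applies, with $\mathbb{S}^0=\{\pm1\}$. Since $\psi$ is even, $r$ and $D$ do not depend on the sign, and \eqref{CS} reads
\[
|z_++z_-|^2\leq2\big(|z_+|^2+|z_-|^2\big),\qquad z_\pm=\frac rD\,F(\pm r).
\]
Replacing $\eta$ by $-\eta$ exchanges $y_1$ and $y_2$, so the support hypothesis gives
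\begin{equation}\label{swap}
F(\eta)F(-\eta)=(\widehat{f_1}\widehat{f_2})(y_1)\,(\widehat{f_1}\widehat{f_2})(y_2)=0
\end{equation}
almost everywhere. Thus $z_+z_-=0$, and the left-hand side of \eqref{CS} is exactly half the right-hand side. As \eqref{CS} was the only inequality used, \eqref{ident} follows. \qed

\section{Proof of Proposition \ref{exception}}

We may assume that $Q_0(f_1,f_2)<\infty$. Identify $\sr^2$ with $\mathbb{C}$, and define
\[
g_j(\theta)=\min\Big\{1,\int_0^\infty|\widehat{f_j}(\rho e^{i\theta})|^2\rho^{\frac32}\dd\rho\Big\},
\qquad
h(\alpha)=\int_{-\pi}^{\pi}g_1(\theta+\alpha)g_2(\theta)\dd\theta.
\]
If $\alpha$ is the angle between $y_1$ and $y_2$, then $|y_1||y_2|K_0=(|y_1||y_2|)^{\frac12}(1-\cos\alpha)^{-\frac12}$. Hence
\[
\int_{-\pi}^{\pi}\frac{h(\alpha)}{\sqrt{1-\cos\alpha}}\dd\alpha\leq Q_0(f_1,f_2)<\infty.
\]
The function $h$ is nonnegative, and it is continuous because $g_1,g_2\in L^2(-\pi,\pi)$. The singularity at $\alpha=0$ is not integrable, so $h(0)=0$. Thus $g_1g_2=0$, and therefore $\widehat{f_1}\widehat{f_2}=0$, almost everywhere.

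It follows that \eqref{swap} holds almost everywhere. So for almost every $(\xi,\tau)$, the set of $\omega\in\mathbb{S}^1$ with $F(r\omega)\neq0$ meets its antipodal image in a null set. The measure $r^2\dd\omega$ is even, so this set carries at most half of its mass. Applying Cauchy--Schwarz on this set alone gains a factor $\frac12$ in \eqref{CS}, and hence in \eqref{ineq}. \qed

\begin{thebibliography}{99}

\bibitem{BV} D. Beltran and L. Vega, \emph{Bilinear identities involving the $k$-plane transform and Fourier extension operators}, arXiv:1907.11456.

\bibitem{BJO} N. Bez, C. Jeavons and T. Ozawa, \emph{Some sharp bilinear space-time estimates for the wave equation}, Mathematika \textbf{62} (2016); arXiv:1506.04504.

\bibitem{BR} N. Bez and K. M. Rogers, \emph{A sharp Strichartz estimate for the wave equation with data in the energy space}, J. Eur. Math. Soc. \textbf{15} (2013); arXiv:1101.1447.

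\bibitem{CS} J. Cunanan and S. Shiraki, \emph{Some sharp null-form type estimates for the Klein--Gordon equation}, J. Math. Soc. Japan \textbf{75} (2023), 573--601.

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{F} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{FK} D. Foschi and S. Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 211--274.

\bibitem{J} C. Jeavons, \emph{A sharp bilinear estimate for the Klein--Gordon equation in arbitrary space-time dimensions}, Differential Integral Equations \textbf{27} (2014); arXiv:1302.5274.

\bibitem{OQ} D. Oliveira e Silva and R. Quilodr\'an, \emph{On extremizers for Strichartz estimates for higher order Schr\"odinger equations}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1606.02623.

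\bibitem{OR} T. Ozawa and K. M. Rogers, \emph{A sharp bilinear estimate for the Klein--Gordon equation in $\sr^{1+1}$}, Int. Math. Res. Not. IMRN (2014), 1367--1378.

\bibitem{Q} R. Quilodr\'an, \emph{Nonexistence of extremals for the adjoint restriction inequality on the hyperboloid}, J. Anal. Math. \textbf{125} (2015), 37--70.

\end{thebibliography}

\end{document}
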